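\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Fattening of smooth sets]{Fattening of smooth sets under the fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth bounded sets whose level set flow by fractional mean curvature develops an interior, in every dimension and for every order $s\in(0,1)$. In particular, and in contrast with curve shortening, a smooth Jordan curve may have more than one evolution.
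\end{abstract}

\maketitle

\section{Introduction}

This paper is about the uniqueness of the motion by fractional mean curvature after the first singularity. Let $n\ge1$ and $s\in(0,1)$. A family of smooth sets $E_t\subset\R^{n+1}$ moves by fractional mean curvature if its outer normal velocity satisfies
\begin{equation}\label{flow}
V_t=-H^s_{E_t}\quad\text{on }\pa E_t,\qquad\text{where}\quad H^s_E(X)=\mathrm{p.v.}\int_{\R^{n+1}}\frac{\chi_{E^c}(Y)-\chi_E(Y)}{|Y-X|^{n+1+s}}\,dY .
\end{equation}
This is the gradient flow of the fractional perimeter of Caffarelli-Roquejoffre-Savin \cite{CRS}.

By Julin-La Manna \cite{JL}, a smooth bounded set $E$ has a unique classical evolution for a short time. Cinti-Sinestrari-Valdinoci \cite{CSV} show that necks may pinch, even in the plane, and self-similar singularities are studied in \cite{CN1,CN2}. To continue past singularities one uses the level set flow of Imbert \cite{Im} (see also \cite{CS,CMP}). One takes a function which is positive in $E$ and negative outside $\overline E$, and moves all its superlevel sets by \eqref{flow} in the viscosity sense. This produces a unique function $U(X,t)$ and two extremal evolutions of $E$, namely $\{U(\cdot,t)>0\}$ and $\{U(\cdot,t)\ge0\}$. We say that $E$ \emph{fattens} at time $t$ if $\{U(\cdot,t)=0\}$ has nonempty interior. In this case the initial set does not determine its evolution.

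For the classical mean curvature flow, the question whether a smooth compact hypersurface can fatten goes back to Evans-Spruck \cite{ES}. By Grayson's theorem \cite{Gr} this never happens in the plane. In $\R^3$ it was observed numerically, for a noncompact surface, in \cite{AIC}, and it was proven for closed surfaces by Ilmanen-White \cite{IW} (see also \cite{CDS,LZ}). For \eqref{flow} the closest work is by Cesaroni-Dipierro-Novaga-Valdinoci \cite{CDNV}. They prove that the planar cross and a closed curve with a crossing fatten, whereas two tangent discs, strictly starshaped sets and regular sets of positive curvature do not. To our knowledge, every known example of fattening for \eqref{flow} is already singular at the initial time, and uniqueness for smooth initial sets has remained open. We show that it fails for all $n$ and $s$.

\begin{mtheorem}
Let $n\ge1$ and $s\in(0,1)$. Let $\Omega\subset\R^{n+1}$ be a smooth bounded open set, $X_0\in\pa\Omega$ and $\rho>0$. There are a smooth bounded open set $E$, diffeomorphic to $\Omega$ and equal to $\Omega$ in $\{|X-X_0|>\rho\}$, and times $0<T<T'<\rho$ with the following properties. The flow \eqref{flow} starting from $E$ is smooth on $[0,T)$ and becomes singular at time $T$ at exactly one point, and $E$ fattens at every time $t\in(T,T')$.
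\end{mtheorem}

A quantitative version is Theorem \ref{thm quant}. When $\Omega$ is a disc we obtain a smooth Jordan curve which fattens. The theorem also shows that the evolution does not depend continuously on the initial set, even in the $C^\infty$-topology: the inner and the outer parallel sets of $E$ converge smoothly to $E$, but their evolutions stay on opposite sides of $\{U=0\}$.

The singularity is a collision of three sheets of $\pa E_t$. Neighboring sheets attract each other, so three parallel equidistant hyperplanes collide simultaneously. This collision is very unstable. A tiny asymmetry decides which two sheets annihilate, and it displaces the surviving sheet by a much larger amount. For hyperplanes this is a system of ODEs, whose triple collisions were studied by Patrizi-Valdinoci \cite{PV} in the context of dislocations. We arrange that the collision time over the point $x\in\R^n$ is about $T+|x|^2$. Then the sheet which survives over $|x|^2<t-T$ acts, through the tail of the kernel, on the sheets which have not yet collided. In this way an asymmetry of either sign can start from zero and sustain itself.

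The main difficulty is to reach such a collision from a bounded set, since no symmetry can exchange a bounded set with its complement. We use the idea of \cite{JL}: describe the boundary by height functions, split the curvature into a model operator and a small remainder, differentiate by moving both variables of the kernel together, and gain regularity from Schauder estimates. Here there are three height functions, the reference surface degenerates, and the small parameter is the ratio between the distance of the sheets and the length over which it varies. The resulting estimates reduce the problem to finitely many unstable modes. We remove these by a topological argument, as is done for blow-up problems in \cite{BK,MZ,Ve}. After the collision we argue by barriers, as in \cite{CDNV}.

Section 2 recalls what we need on classical and viscosity solutions. In Section 3 we parametrize a flow with three sheets, and in Section 4 we estimate the nonlocal operators which appear. We construct the collision in Section 5 and prove the main theorem in Section 6. The Appendix contains a local version of the smoothing estimate of \cite{JL}.

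\section{Preliminaries}

We write $X=(x,y)\in\R^n\times\R$, denote balls of $\R^n$ by $B_r$ and set $Q_r=B_r\times(-r,r)$. Multi-indices $\alpha$ always refer to the variable $x$. After a linear change of time we may replace $H^s_E$ by
\[
H_E(X)=\frac12\,\mathrm{p.v.}\int(\chi_{E^c}-\chi_E)(Y)K(Y-X)\,dY,\qquad K(X)=\bar c\,|X|^{-n-1-s},
\]
where $\bar c>0$ is fixed in Section 3. If $E$ and $E'$ agree near $X\in\pa E$, then
\begin{equation}\label{change}
-H_E(X)=-H_{E'}(X)+K*(\chi_E-\chi_{E'})(X).
\end{equation}
The curvature at $X$ is continuous under convergence of sets in $L^1_{loc}$ together with $C^2$-convergence near $X$.

\subsection{Classical solutions}
By \cite[Main Theorem and Theorem 5.1]{JL}, a bounded $C^{1,1}$-set has a unique classical evolution for a short time. It is smooth for positive times, and its boundaries are normal graphs over a fixed smooth hypersurface, with heights bounded in $C^{1+\nu}$ for some $\nu>s$. We need the following local estimate, which is proven in the Appendix.

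\begin{theorem}\label{smoothing}
Let $(E_t)_{t\in[0,T]}$, $T\le1$, be a classical solution. Assume that in $Q_2$ the set $E_t$ is the subgraph of $u(\cdot,t)$, with $|u|\le1$ and $\|u(\cdot,t)\|_{C^{1+\nu}(B_2)}\le L$ for some $\nu\in(0,1)$. Then for every $k$
\[
\|u(\cdot,T)\|_{C^k(B_1)}+\|\pa_tu(\cdot,T)\|_{C^k(B_1)}\le C .
\]
The constant depends on $n,s,\nu,k,L$, and on either a lower bound for $T$ or an upper bound for $\|u(\cdot,0)\|_{C^{k+4}(B_2)}$.
\end{theorem}

In particular, the flow of a smooth set is smooth up to the initial time.

\subsection{Viscosity solutions}
The level set equation is $\pa_tU+|\nabla U|H_{\{U\ge U(X,t)\}}(X)=0$. We consider bounded functions which are constant for large $|X|$ and use two facts from \cite{Im,CMP}. A Lipschitz initial datum has a unique viscosity solution $U$, which is continuous. An upper semicontinuous subsolution which is below $U$ at some time stays below $U$. Note that $-U$ is also a solution.

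\begin{lemma}\label{barrier}
Let $F_t$, $t\in[t_1,t_2]$, be closed sets with uniformly bounded boundaries, Lipschitz in $t$ for the Hausdorff distance. Assume that whenever $F_t$ has an exterior tangent ball at $X\in\pa F_t$, the boundaries form a smooth family near $(X,t)$ and $V_t(X)\le-H_{F_t}(X)$. If $U$ is a viscosity solution and $U(\cdot,t_1)\ge c$ on $F_{t_1}$, then $U(\cdot,t)\ge c$ on $F_t$ for all $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
It suffices to show that $\chi_{F_t}$ is a subsolution, since we may then compare $U$ with $m+(c-m)\chi_{F_t}$, where $m<\min\{c,\inf U\}$. Let a smooth function $\varphi$ touch $\chi_{F_t}$ from above at $(X,t)$. If $X\notin F_t$, then the first derivatives of $\varphi$ vanish there. Let $X\in F_t$. If $\nabla\varphi=0$, we choose $X_h\in F_{t-h}$ with $|X_h-X|\le Ch$, and $\varphi(X_h,t-h)\ge\varphi(X,t)$ gives $\pa_t\varphi\le0$. If $\nabla\varphi\neq0$, then $F_t\subset\{\varphi(\cdot,t)\ge1\}$ has an exterior tangent ball at $X$, and
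$\pa_t\varphi/|\nabla\varphi|=V_t\le-H_{F_t}\le-H_{\{\varphi(\cdot,t)\ge1\}}$ at $X$.
\end{proof}

\section{Parametrization of a flow with three sheets}

For $u:\R^n\to\R^3$ with $u_1\le u_2\le u_3$ we define
\[
E[u]=\{y<u_1(x)\}\cup\{u_2(x)<y<u_3(x)\}
\]
and call the graphs of the $u_i$ its sheets. Throughout the paper
\[
p=\frac1{1+s},\qquad\sigma=(1,-1,1),\qquad e=(-1,0,1),\qquad\theta=(1,-2,1).
\]
The outer normal velocity of the $i$th sheet is $\sigma_i\pa_tu_i/J_i$, where $J_i=\sqrt{1+|\nabla u_i|^2}$. We set $G(r)=\bar c\int_0^r(1+\varsigma^2)^{-\frac{n+1+s}2}d\varsigma$ and
\[
\cV^\eps_i[v](x)=\sqrt{1+\eps^2|\nabla v_i(x)|^2}\ \ \mathrm{p.v.}\!\int_{\R^n}\sum_{j=1}^3\sigma_j\,G\Big(\frac{v_j(x+\eps z)-v_i(x)}{|z|}\Big)\frac{dz}{|z|^{n+s}} .
\]
We have $\chi_{E[u]}-\chi_{E[u]^c}=\sum_j\sigma_j\operatorname{sgn}(u_j-y)$. Integrating in the vertical variable, as for a single graph in \cite{BFV}, we find $-J_iH_{E[u]}=\cV_i^1[u]$ on the $i$th sheet, wherever the sheets are distinct and $C^2$.

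For constant $v$ with $v_1<v_2<v_3$ we obtain $\cV^\eps[v]=P(v)$, where
\[
P_1(v)=\frac{c_0}{(v_2-v_1)^s}-\frac{c_0}{(v_3-v_1)^s},\qquad
P_3(v)=\frac{c_0}{(v_3-v_1)^s}-\frac{c_0}{(v_3-v_2)^s},\qquad P_2=P_1+P_3,
\]
and $c_0=\int(G(\infty)-G(1/|z|))|z|^{-n-s}dz$. We fix $\bar c$ so that $c_0(1-2^{-s})=p$. Then $P(Ae)=-pA^{-s}e$, and $u=(-t)^pe$ describes three hyperplanes which collide at $t=0$. The next lemma expresses the instability of this collision.

\begin{lemma}\label{unstable}
If $0\le3d<A$, then $P_i(Ae+d\theta)-P_i(Ae)\ge3p\,|\theta_i|\,d\,A^{-1-s}$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
The two gaps are $A-3d$ and $A+3d$, and their sum does not depend on $d$. By convexity of $r\mapsto r^{-s}$,
\[
(A-3d)^{-s}-A^{-s}\ge A^{-s}-(A+3d)^{-s}\ge\frac{3d}{A}\big(A^{-s}-(2A)^{-s}\big).
\]
This gives the claim for $i=1$ and $i=3$, and the case $i=2$ is their sum.
\end{proof}

Let $M$ be the matrix with entries $M_{ij}=\sigma_i\pa_jP_i(e)$. We fix exponents $\beta_1,\beta,\mu$ such that
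\begin{equation}\label{exponents}
p+\tfrac34(1-s)<\beta_1<\beta<\min\{4p-\tfrac32,\,1+p\},\qquad 2\beta-2<\mu<\min\{2,\,2\beta-1-s\}.
\end{equation}
This is possible because $3p-\frac32=\frac{3(1-s)}{2(1+s)}>\frac34(1-s)$. We also require that $\mu$ is not an integer and that no eigenvalue of $M+\beta I$ has real part in $\frac12\mathbb Z$. Finally we fix $r_0\in(0,\frac18)$, small in terms of $n$, $s$ and $\beta$, and write $Q=Q_{r_0}$.

The sheets will be at distance about $\omega^p$ from each other, where
\[
\omega(x,t)=|x|^2-t .
\]
To a base point $(x_0,t)$ with $\omega=\omega(x_0,t)\ne0$ we associate the numbers
\begin{equation}\label{scales}
\ell=(|x_0|^2+|t|)^{1/2},\qquad\lambda=\frac{|\omega|}\ell,\qquad a=|\omega|^p,\qquad\eps=\frac a\lambda,\qquad\cE=a^{-s}\eps^3+a .
\end{equation}
Here $\lambda$ is the horizontal scale, $a$ is the vertical scale and $\cE$ is the size of the errors. We only use base points with $\eps$ small. Note that $\lambda^2\le|\omega|\le\ell^2$ and that $|\omega(\cdot,t)-\omega|\le0.3|\omega|$ in $B_{\lambda/8}(x_0)$. For $t<0$ we have $\lambda=\ell=\omega^{1/2}$ and $\eps=\omega^{p-1/2}$. By \eqref{exponents},
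\begin{equation}\label{E small}
\cE\le C(\omega^{4p-5/2}+\omega^p)=o(\omega^{\beta-1})\qquad\text{as }\omega\to0\text{ with }\omega\ge c\,\ell^2 .
\end{equation}

Let $\eta$ be a radial cut-off function, equal to $1$ in $B_{1/16}$ and supported in $B_{1/8}$. For a function $g$ of $x$ we write
\[
\eta_0(x)=\eta\Big(\frac{x-x_0}\lambda\Big),\qquad\hat g(x)=\frac{\eta(x)\,g(x_0+\lambda x)}a,\qquad\|g\|_k=\sum_{j\le k}\lambda^j\sup_{B_{\lambda/8}(x_0)}|\nabla^jg| .
\]
The notation $g=O_k(\kappa)$ means that $\lambda^j|\nabla^jg(x_0)|\le C\kappa$ for $j\le k$. Formula \eqref{change} and the substitution $z\mapsto az$ give the following form of the curvature.

\begin{proposition}\label{local form}
Assume that $E$ agrees with $E[u]$ in $Q'=B_{\lambda/8}(x_0)\times(-r_0,r_0)$, where $u$ is smooth and $-r_0<u_1<u_2<u_3<r_0$. Then for $x\in B_{\lambda/32}(x_0)$ and $X=(x,u_i(x))$,
\[
-J_iH_E(X)=a^{-s}\,\cV^\eps_i[\hat u]\Big(\frac{x-x_0}\lambda\Big)+J_i\,K*(\chi_E-\chi_{E[\eta_0u]})(X).
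\]
\end{proposition}

\section{Estimates for the nonlocal operators}

We begin with the remainder $\cR^\eps[v]=\cV^\eps[v]-P(v)$.

\begin{lemma}\label{remainder}
Let $0<\eps\le1\le L$, and let $\mathcal O$ be the convex open set of all $v\in C^2(\R^n;\R^3)$ with $\|v\|_{C^2}<L$ and $v_{i+1}(0)-v_i(0)>1/L$ for $i=1,2$.
\begin{itemize}
\item[(a)] The map $v\mapsto\cR^\eps[v](0)$ is smooth on $\mathcal O$. For every $k\ge0$ its $k$th differential has norm at most $C_{k,L}\,\eps^{1+s}$.
\item[(b)] If $v\in\mathcal O$ and $\psi\in C^2(\R^n;\R^3)$ satisfies $\sigma_j\psi_j\ge0$ for all $j$ and $\psi_i(0)=0$, then $(D\cV^\eps_i[v]\psi)(0)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The square root in $\cV^\eps_i$ is $1+O(\eps^2)$ with all its differentials, so we may ignore it in (a). After symmetrizing in $z$ we have to estimate $\int T_j|z|^{-n-s}dz$, where
\[
T_j=\tfrac12g(b+\delta^+)+\tfrac12g(b+\delta^-)-g(b),\quad g(r)=G\Big(\frac r{|z|}\Big),\quad b=v_j(0)-v_i(0),\quad\delta^\pm=v_j(\pm\eps z)-v_j(0).
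\]
Put $m=\min\{1,\eps|z|\}$. The numbers $b$, $\delta^\pm$ and $\delta^++\delta^-$ are linear functionals of $v$ with norms at most $C$, $Cm$ and $Cm^2$, respectively. If $j\ne i$ we write
\[
T_j=\tfrac12g'(b)(\delta^++\delta^-)+\tfrac12\sum_\pm(\delta^\pm)^2\int_0^1(1-r)\,g''(b+r\delta^\pm)\,dr .
\]
At these arguments all derivatives of $g$ of positive order are $O(1/|z|)$. This is clear for $|z|\ge c$. For small $|z|$ the arguments stay away from zero, and we use $|G^{(k)}(r)|\le C|r|^{-n-s-k}$. If $j=i$, then $b=0$, and since $G$ is odd,
\[
T_i=\frac{\delta^++\delta^-}{2|z|}\int_0^1G'\Big(\frac{r\delta^+-(1-r)\delta^-}{|z|}\Big)dr .
\]
In both cases $T_j$ and its differentials are bounded by $Cm^2/|z|$. Since $\int m^2|z|^{-n-1-s}dz=C\eps^{1+s}$, this proves (a).

In (b) we also have $\nabla\psi_i(0)=0$. Hence the differential is a positive multiple of $\sum_j\int G'(\cdots)\,\sigma_j\psi_j(\eps z)|z|^{-n-1-s}dz$, and $G'>0$.
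\end{proof}

For symmetric sheets the terms of order $\eps^{1+s}$ cancel.

\begin{lemma}\label{expansion}
There are $c_1,c_2\in\R$, depending only on $n$ and $s$, with the following property. If $b:\R^n\to\R$ is smooth, bounded with all its derivatives, and $b(0)>0$, then for every $k$
\[
\cV^\eps[be]=\big(-p\,b^{-s}+\eps^2\mathcal Q[b]+O(\eps^3)\big)\,e,\qquad\mathcal Q[b]=c_1b^{1-s}\Delta b+c_2b^{-s}|\nabla b|^2,
\]
in $C^k$ near $0$. The constants depend on $1/b(0)$ and on bounds for finitely many derivatives of $b$.
\end{lemma}

\begin{proof}
As $G$ is odd, $\cV^\eps[be]=\sqrt{1+\eps^2|\nabla b|^2}\,\big(\mathrm{p.v.}\int\Gamma\,|z|^{-n-s}dz\big)e$ with
\[
\Gamma=G\Big(\frac{b(x+\eps z)-b(x)}{|z|}\Big)-G\Big(\frac{b(x+\eps z)+b(x)}{|z|}\Big)+G\Big(\frac{b(x)}{|z|}\Big).
\]
We claim that the even part in $z$ of $\pa_\eps^j\pa^\alpha\Gamma$ is $O(\min\{1,|z|\})$ for $1\le j\le3$. For $|z|\ge c$ we write $G(r)=\bar cr+r^3G_1(r)$ with $G_1$ smooth. The linear parts add up to $-\bar c\,b(x)/|z|$, which does not depend on $\eps$, and the cubic parts contribute $O(|z|^{j-3})$. For small $|z|$ the second term contributes $O(|z|^{n+s})$. The first term is a smooth function of $(x,\eps,z/|z|,|z|)$ which is odd in $z/|z|$ when $|z|=0$. The claim follows.

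Thus the integral is an even $C^3$-function of $\eps\in[-1,1]$ with values in $C^k$. At $\eps=0$,
\[
\pa_\eps^2\Gamma=\frac{G'(0)-G'(2b/|z|)}{|z|}\,\nabla^2b(z,z)-\frac{G''(2b/|z|)}{|z|^2}(\nabla b\cdot z)^2 .
\]
Rotation invariance and the substitution $z\mapsto b(x)z$ give the form of $\mathcal Q$. The square root only changes $c_2$.
\end{proof}

We can now define the profile of the collision. Since $sp=1-p$, there are constants $k_1,k_2$ such that $\mathcal Q[\omega^p]=k_1\omega^{3p-2}+k_2|x|^2\omega^{3p-3}$. The function $A_1=-\frac{k_1}{2p}\omega^{3p-1}-\frac{k_2}{2p-1}|x|^2\omega^{3p-2}$ solves $\pa_tA_1=sp\,\omega^{-1}A_1+\mathcal Q[\omega^p]$. We set
\begin{equation}\label{profile}
A=\omega^p+A_1\qquad\text{in }\{\omega>0\}.
\end{equation}
At a base point we have $\|A_1\|_k\le C_k\,a\eps^2$. Hence $\pa_tA=-pA^{-s}+\mathcal Q[A]+O_k(a^{-s}\eps^4)$, and Lemma \ref{expansion} yields
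\begin{equation}\label{approx}
a^{-s}\,\cV^\eps[\hat Ae]\Big(\frac{x-x_0}\lambda\Big)=\pa_tA\;e+O_k(a^{-s}\eps^3).
\end{equation}

Next we estimate the contribution of the distant part of the set. We start with its symmetric part.

\begin{lemma}\label{odd}
Fix a base point with $|x_0|\le r_0$ and $\lambda,\eps\le1$. Let $\varrho$ be odd in $y$, with $|\varrho|\le1$, and supported in $\{|x|\le r_0,\ |x-x_0|\ge\lambda/16,\ |y|\le2|\omega(x,t)|^p\}$. Then in $B_{\lambda/32}(x_0)\times\R$ we have $K*\varrho=y\,q(x,y)$, where
\[
\lambda^k|\nabla^kq|\le C_k\,(1+a^{2-s}\lambda^{-3})=C_k\,\cE/a .
\]
\end{lemma}

\begin{proof}
The function $K(z,y'-y)-K(z,y'+y)$ is odd both in $y$ and in $y'$. So it equals $yy'$ times a function whose $k$th derivatives are $O(|z|^{-n-3-s-k})$. For $r=|x'-x_0|\ge\lambda/16$ we have $|\omega(x',t)|\le C(\ell r+r^2)$. Therefore
\[
\lambda^k|\nabla^kq|\le C\int_{\lambda/16}^1(\ell^{2p}r^{2p}+r^{4p})\,r^{-3-s}\,\frac{dr}r\le C\big(a^2\lambda^{-3-s}+1+\lambda^{2p(2-s)-3}\big),
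\]
where we used $2p(2-s)<4p-s$. We conclude by $\lambda^{2p}\le a\le\lambda$.
\end{proof}

\begin{proposition}\label{equation}
Fix a base point with $\omega>0$ and $|x_0|\le r_0/2$. Let a family of sets satisfy the assumptions of Proposition \ref{local form} with $u=Ae+\phi$ smooth in $(x,t)$, and denote the set at time $t$ by $E$. Assume that $\hat u\in\mathcal O$ and that $\hat u$ is bounded in $C^{k+1}$. Let $S=E[\bar Ae]$, where $0\le\bar A\le2|\omega(\cdot,t)|^p\chi_{B_{r_0}}$ and $\bar A=A$ in $B_{\lambda/8}(x_0)$. Put
\[
\varrho=\chi_E-\chi_S,\qquad\varrho^{loc}=\chi_{E[\eta_0u]}-\chi_{E[\eta_0Ae]} .
\]
Then at $X=(x,u_i(x))$ the defect $\cD_i=-J_iH_E-\sigma_i\pa_tu_i$ satisfies
\begin{equation}\label{defect}
\cD_i=a^{-s}\big(\cV_i^\eps[\hat u]-\cV^\eps_i[\hat Ae]\big)\Big(\frac{x-x_0}\lambda\Big)-\sigma_i\pa_t\phi_i+J_i\,K*(\varrho-\varrho^{loc})(X)+O_k(\cE).
\end{equation}
In particular, at $x=x_0$,
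\begin{equation}\label{defect 0}
\cD_i=P_i(u)-P_i(Ae)-\sigma_i\pa_t\phi_i+J_i\,K*(\varrho\,\chi_{(Q')^c})(X)+O\big(\cE+\lambda^{-1-s}\|\phi\|_2\big).
\end{equation}
\end{proposition}

\begin{proof}
We have $\chi_E-\chi_{E[\eta_0u]}=(\varrho-\varrho^{loc})+(\chi_S-\chi_{E[\eta_0Ae]})$, and Lemma \ref{odd} applies to the last bracket. Since $\sigma_ie_i=e_i$, \eqref{defect} follows from Proposition \ref{local form} and \eqref{approx}. In $Q'$ the function $\varrho-\varrho^{loc}$ has $L^1$-norm at most $C\lambda^n\|\phi\|_0$ and vanishes over $B_{\lambda/16}(x_0)$. This and Lemma \ref{remainder}(a) give \eqref{defect 0}.
\end{proof}

The asymmetric part $\varrho$ must have a small potential near the origin. When $\mu>0$ this requires a cancellation.

\begin{definition}\label{def bal}
A function $\varrho$ with $|\varrho|\le1$ is \emph{balanced above the scale} $r_*\ge0$ if for all $r\in(r_*,1]$
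\[
\int_{Q_r}|\varrho|\le Cr^{n+2\beta}\qquad\text{and}\qquad\Big|\int_{Q_r^c}\varrho\,\pa^\alpha K\Big|\le Cr^{\mu-|\alpha|}\quad\text{for }|\alpha|<\mu .
\]
\end{definition}

\begin{lemma}\label{balanced}
Let $\varrho$ be balanced above the scale $r_*$ and let $r\in(r_*,1]$. Then in $Q_{r/2}$ we have $K*(\varrho\chi_{Q_r^c})=by+\Phi$, where $b$ is a bounded constant and $|\nabla^k\Phi|\le C_kr^{\mu-k}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The part of $\varrho$ in $Q_{2\varsigma}\setminus Q_\varsigma$, $r\le\varsigma\le1$, contributes at most $C\varsigma^{2\beta-1-s-k}\le C\varsigma^{\mu-k}$ to the $k$th derivatives of the potential. The part outside $Q_1$ contributes $O(1)$. Summing over dyadic $\varsigma$ gives the bound for $k>\mu$. If $\mu>1$, the same sum shows that the $y$-derivative of the potential at the origin is bounded, and we call it $b$. Otherwise we put $b=0$. Since $\mu<2$, the remaining derivatives of order $k<\mu$ at the origin are those in Definition \ref{def bal}. Taylor's formula completes the proof.
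\end{proof}

\section{Construction of the triple collision}

We may assume that $X_0=0$ and that the tangent half-space of $\Omega$ at the origin is $\Pi=\{y<0\}$. For $t\le0$ we write $\tau=-t$ and $S_t=E[\chi_{B_{r_0}}A(\cdot,t)e]$.

\begin{proposition}\label{collision}
For all large $R$ and all sufficiently small $t_0>0$ there is a smooth bounded solution $(E_t)_{t\in[-t_0,0)}$ of the flow such that $E_{-t_0}$ is diffeomorphic to $\Omega$ and equals $R\Omega$ outside $Q_3$. As $t\to0$, the sets $E_t$ converge, smoothly away from the origin, to a set $E_0$ with the following properties.
\begin{itemize}
\item[(i)] $\pa E_0$ is compact and is smooth away from the origin.
\item[(ii)] In $Q$ we have $E_0=E[A(\cdot,0)e+\phi^0]$, where $|\pa^\alpha\phi^0_i|\le|x|^{2\beta-|\alpha|}$ for $|\alpha|\le2$.
\item[(iii)] $\varrho_0=\chi_{E_0}-\chi_{S_0}$ is balanced above the scale $0$.
\end{itemize}
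\end{proposition}

\begin{proof}
\textbf{Step 1:} (\emph{The reference set.})

Let $\mathbf k=(K,\pa_{x_1}K,\dots,\pa_{x_n}K)$ and fix a ball $B'\subset B_1\setminus B_{1/2}$. The components of $\mathbf k$ are linearly independent on $B'\times\{0\}$. Hence there is an $(n+1)$-dimensional space $\mathcal G\subset C_c^\infty(B')$ such that
\begin{equation}\label{control}
\mathcal G\ni g\mapsto\int_{B'}\int_0^{g(x)}\mathbf k\,dy\,dx\in\R^{n+1}
\end{equation}
is a diffeomorphism between neighborhoods of zero.

We flatten $R\Omega$ inside $Q_3$ so that it equals $\Pi$ in $Q_2$. Near $\overline Q$ we replace $\Pi$ by $E[A(\cdot,0)e]$. Over a thin annulus outside $\overline B_{r_0}$ we round off the layer $\{0<y<A\}$, join it to the lower part by one thin tube, and further out bring the lowest sheet back to height zero. If $R$ is large and the annulus is thin, the resulting set $E^*$ has $\int(\chi_{E^*}-\chi_{S_0})\mathbf k$ as small as we like. After replacing $B'\times\{0\}$ by the graph of a small $g\in\mathcal G$ we thus have
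\begin{equation}\label{zero moments}
\int(\chi_{E^*}-\chi_{S_0})\,\mathbf k=0 .
\end{equation}

Let $\Sigma=\pa E^*\setminus Q_{r_0/2}$. We fix a smooth outward transversal field $\mathbf n$ on $\Sigma$ which equals $(0,\sigma_i)$ on the $i$th sheet near $\overline Q$ and $(0,1)$ on the graph of $g$. We also fix $\delta_0>0$ so small that the surfaces $\{X+h(X)\mathbf n(X):X\in\Sigma\}$ with $\|h\|_{C^2(\Sigma)}\le\delta_0$ lie well inside a tubular neighborhood of $\Sigma$.

\medskip
\textbf{Step 2:} (\emph{Trapped flows and initial sets.})

Let $C_0=\max_i\sum_j|M_{ij}|$ and fix an integer $N$ with $N/2-\beta>C_0+2$. We consider flows which are given by $E[Ae+\phi]$ in $Q$ and by a height function $h$ over $\Sigma$ outside $Q_{r_0/2}$. We put $\varrho_t=\chi_{E_t}-\chi_{S_t}$. Regarding $\eta$ as a radial function on $\R^{n+1}$, we define the moments
\[
m_\alpha(t)=\int\varrho_t\,\Psi_\alpha\,dY,\qquad\Psi_\alpha(Y,t)=\big(1-\eta(Y/\sqrt\tau)\big)\,\pa^\alpha K(Y).
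\]
Let $Z(t)$ be the finite dimensional vector with the entries
\[
\tau^{|\alpha|/2-\beta}\,\pa^\alpha\phi(0,t)\quad(|\alpha|<N),\qquad\tau^{(|\alpha|-\mu)/2}\,m_\alpha(t)\quad(|\alpha|<\mu).
\]
If $\phi$ solved $\pa_t\phi=\omega^{-1}M\phi$ and the $m_\alpha$ were constant, the Leibniz rule would give $\tau Z'=\mathsf BZ$ with a constant matrix $\mathsf B$. This matrix is block triangular, with diagonal blocks $M+(\beta-|\alpha|/2)I$ and $(\mu-|\alpha|)/2$. By our choice of $\beta$ it has no eigenvalue on the imaginary axis. We split $Z=Z^++Z^-$ into the unstable and the stable part, and choose a scalar product for which
\begin{equation}\label{hyperbolic}
\pm\langle\mathsf BZ^\pm,Z^\pm\rangle\ge c|Z^\pm|^2 .
\end{equation}

For a large $\Lambda$, to be chosen, we define the weights $W_k=\omega^{\beta-k/2}\exp(-\Lambda\tau/\omega)$. The exponential factor lies in $[\exp(-\Lambda),1]$ and increases with $|x|$, and
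\begin{equation}\label{weight}
\pa_tW_k=\Big(\frac k2-\beta+\Lambda\frac{|x|^2}\omega\Big)\frac{W_k}\omega .
\end{equation}
For a small $\delta_1$, to be chosen, we say that the flow is \emph{trapped} at time $t$ if
\begin{gather}
|\pa^\alpha\phi_i|\le W_{|\alpha|}\quad\text{in }\overline B_{r_0}\quad\text{for }|\alpha|\le N\text{ and }i=1,2,3,\label{T1}\\
\|h\|_{C^2(\Sigma)}\le\delta_0,\qquad|Z^-|\le\delta_1,\qquad|Z^+|\le\delta_1 .\label{T2}
\end{gather}

Given an unstable vector $z$ with $|z|\le\delta_1$, we define an initial set with $Z(-t_0)=z$ as follows. We let $\phi(\cdot,-t_0)$ be $\eta(4x/\sqrt{t_0})$ times the polynomial of degree less than $N$ with the required derivatives at zero. For small $t_0$ this does not contribute to the moments. On the sheets in $Q\setminus Q_{r_0/2}$ the height $h$ is then $e_i(A(\cdot,-t_0)-A(\cdot,0))=O(t_0)$, and we cut it off outside $Q$. The required values of the moments tend to zero with $t_0$. So by \eqref{zero moments} and \eqref{control} we achieve them by an $o(1)$ change of $g\in\mathcal G$.

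These sets are smooth and depend smoothly on $z$. They are diffeomorphic to $\Omega$, being deformations of $R\Omega$ with a ball attached by one tube. If $\delta_1$ is small in terms of $N$ and $\Lambda$, then \eqref{T1} holds strictly at $t=-t_0$.

In Steps 3 to 5 we consider the flow from one of these sets and assume that it is trapped on $[-t_0,t]$, with $t<0$. All estimates are uniform in $t_0$ and $z$.

\medskip
\textbf{Step 3:} (\emph{Rough estimates.})

Let $|x_0|\le\frac34r_0$. By \eqref{T1} and the smallness of $r_0$, the cylinder $(x_0,u_i(x_0,t))+Q_{a/4}$ meets only the $i$th sheet during the time interval $[\max\{-t_0,t-c\omega\},t]$. After rescaling by $a/8$, the set or its complement satisfies the assumptions of Theorem \ref{smoothing}, and the rescaled initial heights are bounded in every $C^k$. Hence
\begin{equation}\label{rough}
|\nabla^ku(x_0,t)|\le C_k\,a^{1-k}\qquad\text{for all }k .
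\end{equation}
On the rest of the boundary we apply Theorem \ref{smoothing} at a fixed scale, using \eqref{T2}. Thus, outside any fixed neighborhood of the origin, $\phi$, $h$ and their time derivatives are bounded in every $C^k$. Integrating in time we obtain, for every fixed $r_1>0$,
\begin{equation}\label{outer}
\|h(\cdot,t)\|_{C^2(\Sigma)}+\|\phi(\cdot,t)\|_{C^N(\overline B_{r_0}\setminus B_{r_1})}\to0\qquad\text{as }t_0\to0 .
\end{equation}

Moreover, $\varrho_t$ is balanced above the scale $\sqrt\tau$. Indeed, the first condition follows from \eqref{T1}. For $|\alpha|<\mu$ it implies that $\int_{Q_r^c}\varrho_t\pa^\alpha K$ differs from $m_\alpha$ by at most $Cr^{2\beta-1-s-|\alpha|}$, while $|m_\alpha|\le C\tau^{(\mu-|\alpha|)/2}$ by \eqref{T2}.

\medskip
\textbf{Step 4:} (\emph{The equation for the derivatives.})

In this step $o(\cdot)$ refers to $\omega\to0$. We claim that
\begin{equation}\label{ODE}
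\pa_t\pa^\alpha\phi=\pa^\alpha(\omega^{-1}M\phi)+o(\omega^{\beta-1-|\alpha|/2})\qquad\text{for }|\alpha|<N .
\end{equation}
Let $q(x,t)\le1$ be the maximum of $|\pa^\alpha\phi_j(x,t)|/W_{|\alpha|}(x,t)$ over all $j$ and $|\alpha|<N$. We also claim that at a point where $\pm\pa^\alpha\phi_i=W_{|\alpha|}$, with $|\alpha|\le N$, we have
\begin{equation}\label{touch}
\pm\pa_t\pa^\alpha\phi_i\le\big(C_0+C_1q+o(1)\big)\,W_{|\alpha|}/\omega,
\end{equation}
where $C_1$ does not depend on $\Lambda$ or $\delta_1$.

Fix the base point and put $v=\hat u$, $v^0=\hat Ae$ and $\kappa=\omega^{\beta-p}$. Then $a^{-s}\kappa=\omega^{\beta-1}$, and $\kappa$ is a fixed power of $\eps$ with $\kappa\le\eps^{3(1+s)/2}$. The function $v^0$ is bounded in every $C^k$. We have $\|\hat\phi\|_{C^N}\le C\kappa$ by \eqref{T1} and $\|\hat\phi\|_{C^{N+k}}\le C_k\eps^{-N-k}$ by \eqref{rough}. Interpolation with $k$ large gives
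\begin{equation}\label{interpolation}
\|\hat\phi\|_{C^{N+1}}\le C\kappa^{1-1/k}\eps^{-1-N/k}\le C\kappa\,\eps^{-1-s/2}.
\end{equation}
In particular $v$ is bounded in $C^{N+1}$, and we may use \eqref{defect} with $\cD_i=0$.

The part of $\varrho_t-\varrho^{loc}$ in $Q_{4\ell}$ has $L^1$-norm at most $C\ell^{n+2\beta}$ and lies at distance at least $c\ell$ from $X$. We treat the rest by Lemma \ref{balanced}. So the convolution in \eqref{defect} is $O_N(\ell^\mu+a)$. By \eqref{exponents} and \eqref{E small} we conclude that for $|\alpha|\le N$
\begin{equation}\label{scaled}
a^s\lambda^{|\alpha|}\sigma_i\,\pa_t\pa^\alpha\phi_i(x_0,t)=\pa^\alpha\big(P_i(v)-P_i(v^0)\big)(0)+\pa^\alpha\big(\cR_i^\eps[v]-\cR_i^\eps[v^0]\big)(0)+o(\kappa).
\end{equation}
Near zero we have $P(v)-P(v^0)=DP(v^0)\hat\phi+O(\kappa^2)$ in $C^N$, and $DP(Ae)=A^{-1-s}DP(e)$. Thus the first term gives the right-hand side of \eqref{ODE}.

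The operator $\cR^\eps$ commutes with translations. Therefore $\pa^\alpha\cR^\eps[v]$ is, for $\alpha\neq0$, a sum of terms $D^k\cR^\eps[v](\pa^{\alpha_1}v,\dots,\pa^{\alpha_k}v)$ with nonzero $\alpha_j$ adding up to $\alpha$. We subtract the same expression for $v^0$ and use Lemma \ref{remainder}(a) and \eqref{interpolation}. Every resulting term is bounded by
\[
C\eps^{1+s}\|\hat\phi\|_{C^{N+1}}\le C\eps^{s/2}\kappa,
\]
with the single exception of $D\cR^\eps[v]\pa^\alpha\hat\phi$ when $|\alpha|=N$. The same bound holds for $\alpha=0$. This proves \eqref{ODE}, and by the Leibniz rule also \eqref{touch} for $|\alpha|<N$.

Let $|\alpha|=N$ and $\psi=\pm\pa^\alpha\hat\phi$. The terms of top order in \eqref{scaled} add up to $D\cV_i^\eps[v]\pa^\alpha\hat\phi$, and the other ones give $C_1q+o(1)$ in \eqref{touch}. By \eqref{T1} there is a function $W$ with $\|W\|_{C^2(\R^n)}\le C\kappa$ which equals $a^{-1}\lambda^NW_N(x_0+\lambda\,\cdot,t)$ near zero and satisfies $|\psi_j|\le W$ everywhere. At a touching point $\psi_i(0)=W(0)$. We apply Lemma \ref{remainder}(b) to $W\sigma-\sigma_i\psi$ and then Lemma \ref{remainder}(a), and obtain at zero
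\[
\sigma_iD\cV_i^\eps[v]\psi\le D\cV_i^\eps[v](W\sigma)=W(0)\,DP_i(v(0))\sigma+O(\eps^{1+s}\kappa)\le(C_0+o(1))\,W(0).
\]
Here we used $v(0)=e+o(1)$. This proves \eqref{touch}.

\medskip
\textbf{Step 5:} (\emph{Only $Z^+$ can leave the trap.})

We first fix the constants. If $|x|^2\le\delta^2\omega$ with $\delta\le\frac12$, then Taylor's formula at $x=0$, together with \eqref{T1} and \eqref{T2}, gives $q\le C_2(\delta+\delta_1\exp\Lambda)$. The constant $C_2$ does not depend on $\Lambda$, because the exponential factor of $W_N$ increases with $|x|$. We choose $\delta$, then $\Lambda$ and then $\delta_1$ so that
\[
2C_2\delta\,(1+C_1)<1,\qquad\Lambda\delta^2>\beta+C_0+C_1+1,\qquad\delta_1\le\delta\exp(-\Lambda),
\]
with $\delta_1$ also as small as Step 2 requires. Next we choose $r_1$ so that the $o(1)$ in \eqref{touch} is less than $1$ for $\omega\le2r_1^2$. Finally we take $t_0<r_1^2$ small.

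By \eqref{outer} the bound for $h$ is strict, and so is \eqref{T1} for $|x|\ge r_1$. Suppose that $\pm\pa^\alpha\phi_i=W_{|\alpha|}$ at $(x,t)$ with $|x|<r_1$. Then $t>-t_0$, so $\pm\pa_t\pa^\alpha\phi_i\ge\pa_tW_{|\alpha|}$. By \eqref{weight} and \eqref{touch},
\[
\frac{|\alpha|}2-\beta+\Lambda\frac{|x|^2}\omega\le C_0+C_1q+1 .
\]
If $|x|^2\ge\delta^2\omega$, this contradicts the choice of $\Lambda$. Otherwise $q<1$, which forces $|\alpha|=N$, and $C_1q<1$, which contradicts the choice of $N$. Hence \eqref{T1} is strict.

We turn to $Z$. By \eqref{ODE} and Step 3 we have $|\pa_t\phi|\le C\omega^{\beta-1}$ in $B_{r_0}$. The part of $m_\alpha$ which comes from $Q$ equals
$\sum_j\sigma_j\int_{B_{r_0}}\int_0^{\phi_j}\Psi_\alpha(x,Ae_j+y,t)\,dy\,dx$, where
\[
|\Psi_\alpha|+\omega^{1/2}|\pa_y\Psi_\alpha|+\omega|\pa_t\Psi_\alpha|\le C\omega^{-(n+1+s+|\alpha|)/2},\qquad|\pa_tA|\le C\omega^{-1/2}.
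\]
Outside $Q$ the boundary moves with bounded speed. Therefore, by \eqref{exponents},
\[
|m_\alpha'|\le C+C\int_{B_{r_0}}\omega^{\beta-1-(n+1+s+|\alpha|)/2}\,dx=o\big(\tau^{(\mu-|\alpha|)/2-1}\big).
\]
Together with \eqref{ODE} at $x=0$ this gives $\tau Z'=\mathsf BZ+o(1)$ as $\tau\to0$. For small $t_0$ it follows from \eqref{hyperbolic} that $|Z^-|$ never reaches $\delta_1$, and that
\begin{equation}\label{exit}
\frac d{dt}|Z^+|>0\qquad\text{whenever }|Z^+|=\delta_1 .
\end{equation}

\medskip
\textbf{Step 6:} (\emph{Choice of the initial set.})

Let $T(z)\le0$ be the supremum of the times up to which the flow with $Z(-t_0)=z$ exists and is trapped. Suppose that $T(z)<0$ for all $z$. By Step 3 the flow converges to a smooth set at time $T(z)$, so by \cite{JL} and Theorem \ref{smoothing} it continues smoothly. By Step 5, $T(z)$ is the only trapped time at which $|Z^+|=\delta_1$.

The map $z\mapsto Z^+(T(z))$ is continuous. Indeed, let $z_j\to z$ and $T(z_j)\to\bar T$. By Step 3 and the uniqueness of smooth solutions, the flows converge smoothly to the flow of $z$ as long as they are trapped and $t$ stays away from zero. The conditions \eqref{T1} and \eqref{T2} are closed, so $\bar T\le T(z)<0$ and $|Z^+(\bar T)|=\delta_1$ for the limit flow. By \eqref{exit} we get $\bar T=T(z)$, and continuity follows. Again by \eqref{exit}, the map is the identity on $\{|z|=\delta_1\}$. It is thus a retraction of a closed ball onto its boundary, which is impossible.

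Hence some flow is trapped on $[-t_0,0)$. By Step 3 it converges smoothly away from the origin as $t\to0$. Properties (ii) and (iii) follow by passing to the limit in \eqref{T1} and in the last statement of Step 3.
\end{proof}

\section{Proof of the Main Theorem}

We define $\gamma=(\beta_1+2p)/3$. By \eqref{exponents}, $p+\frac{1-s}4<\gamma<2p-\frac12$.

\begin{theorem}[\textbf{Main Theorem}]\label{thm quant}
Let $E_t$ be the flow of Proposition \ref{collision}. Let $U$ be the viscosity solution whose datum at time $-t_0$ is a truncated signed distance function of $E_{-t_0}$, positive inside. Then for all small $t>0$
\[
U(\cdot,t)=0\qquad\text{in}\quad\Big\{\frac t4\le|x|^2\le\frac t2,\ \ |y|\le\frac{t^\gamma}{32}\Big\}.
\]
\end{theorem}

The statement in the introduction follows with $E=R^{-1}E_{-t_0}$ and $T=R^{-1-s}t_0$, for $R$ large. We do not claim that the exponent $\gamma$ is optimal.

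\begin{proof}
We construct a barrier $F_t$ which starts from $E_0$ and in which the top sheet survives. The construction uses only the properties (i)--(iii) of $E_0$.

\medskip
\textbf{Step 1:} (\emph{The barrier.})

For $t>0$ we put
\[
w=t^\gamma,\qquad\xi=\omega/w^{1+s},\qquad\eps_*=\sqrt t\,w^{-s}.
\]
The bounds for $\gamma$, and the inequality $s(2p-\frac12)<\frac12$, give as $t\to0$
\begin{equation}\label{orders}
w^{1+s}=o(t),\qquad\eps_*\to0,\qquad t^{\beta-1}=o(t^{\beta_1-1}),\qquad t^{\beta_1-1}=o\big(w\,t^{-(1+s)/2}\big).
\end{equation}
Note that $\eps\le C\eps_*$ if $|\xi|\ge0.9$ and $|x|^2\le2t$, while $\eps\le C|x|^{2p-1}$ if $|x|^2\ge2t$.

We fix nonnegative smooth functions $\zeta$ and $\vartheta$ with $\zeta(r)=r^2$ for $r\le2$, $\zeta=0$ for $r\ge3$, $\vartheta=0$ for $r\le3$ and $\vartheta=1$ for $r\ge4$. Let $L\ge1$ be a large constant. For $\xi\ge0.9$ and $|x|\le r_0$ we define
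\[
d=\tfrac13w^3\omega^{-2p}\,\zeta(|x|^2/t),\qquad\phi=d\,\theta+\vartheta(|x|^2/t)\big(\phi^0-Lt|x|^{2\beta-2}\sigma\big),
\]
and for $\xi\ge0.95$ we let $u=Ae+\phi$.

Put $\xi_*=12^{1/s}$. The function $\xi^p+\frac13\xi^{-2p}$ is larger than $1$ and has positive derivative for $\xi\ge0.9$. So there is a smooth function $f$ on $\R$ with $f'>0$ such that
\[
f(\xi)=\xi^p+\tfrac13\xi^{-2p}\quad\text{for }\xi\ge0.9,\qquad f(\xi)=\tfrac12+|\xi|^{-s}\quad\text{for }\xi\le-\xi_* .
\]
We continue the top sheet by $u_3=w\,\zeta(|x|^2/t)f(\xi)$ for $\xi\le0.9$. For $0.9\le\xi\le0.95$ we interpolate between this and $A+d$ with a fixed cut-off function of $\xi$. In $Q$ we set
\[
F_t=\{y\le u_3\}\setminus\{\xi\ge0.95,\ u_1<y<u_2\}.
\]
Near the lateral boundary of $Q$, the $i$th sheet of $E_0$ has moved in the direction $(0,\sigma_i)$ by $e_i(A(x,t)-A(x,0))-Lt|x|^{2\beta-2}$. We extend this smoothly to the rest of $\pa E_0$ as a displacement $h_1(X,t)-Lt\,h_2(X)$ along an outward transversal field, where $h_1(\cdot,0)=0$, $h_2>0$, and both are independent of $L$. This defines the closed set $F_t$.

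Where $\xi$ is bounded, \eqref{orders} gives $|x|^2/t\to1$ and
\begin{equation}\label{front}
u_3/w=f(\xi)+o(1),\qquad u/w=\xi^pe+\tfrac13\xi^{-2p}\theta+o(1)\quad\text{for }\xi\ge0.95,
\end{equation}
together with the derivatives in $\xi$. Hence $u_2-u_1$ has a simple zero on a sphere close to $\{\xi=1\}$ and is positive outside it. Along this sphere the complement of $F_t$ is a thin wedge, so $F_t$ has no exterior tangent ball there. Elsewhere the boundaries form a smooth family, and $F_t$ is locally Lipschitz in $t>0$. We will show that $V_t\le-H_{F_t}$ at all smooth points when $t$ is small. On the sheets this means $\cD_i\ge0$.

\medskip
\textbf{Step 2:} (\emph{The distant part of the barrier.})

Let $S_t=E[\bar Ae]$, where $\bar A=A$ if $\xi\ge0.95$ and $|x|<r_0$, and $\bar A=0$ otherwise. We split $\chi_{F_t}-\chi_{S_t}=\varrho'+\varrho''$, where $\varrho'$ is the part in $Q_{\sqrt{3t}}$. Since $d\ge0$ and $u_3\ge0$,
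\begin{equation}\label{mass}
\varrho'\ge0,\qquad\varrho'=1\quad\text{in }\{t/4\le|x|^2\le t/2,\ 0<y<w/32\}.
\end{equation}
Let $(x_0,t)$ be a base point with $|x_0|\le r_0/8$, and let $X=(x_0,y)\in\pa F_t\cap Q$. We claim that
\begin{equation}\label{far}
|K*(\varrho''\chi_{(Q')^c})(X)|\le C\,(1+Lt/\ell^2)\,\ell^{2\beta-2},
\end{equation}
with $C$ independent of $L$.

The part of $\varrho''$ in $Q_{4\ell}\setminus Q'$ has $L^1$-norm at most $C(1+Lt/\ell^2)\ell^{n+2\beta}$, because $2\beta-2>-1$. Its distance from $X$ is at least $c\ell$. This follows from $\lambda\ge\ell/3$ if $|x_0|^2\ge2t$, and from the support of $\varrho''$ otherwise. So this part obeys \eqref{far}.

Outside $Q_{4\ell}$ we compare $\varrho''$ with $\varrho_0$, whose contribution is $O(\ell^\mu+\ell^{2p})$ by Lemma \ref{balanced}. Over a point $x$ with $4\ell\le|x|\le r_0$ the two potentials have the form $\sum_j\sigma_j\int_0^{\phi_j}K(x-x_0,Ae_j+y'-y)\,dy'$, at the times $t$ and $0$. Between these times $\phi_j$ changes by $Lt|x|^{2\beta-2}$ and $A$ by at most $Ct/|x|$. Outside $Q$ the sets differ by $O(Lt)$ in measure. So the potentials differ by at most
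\[
CLt\Big(1+\int_\ell^1r^{2\beta-3-s}\,\frac{dr}r\Big)\le CLt\,\ell^{\mu-2}.
\]
Since $\mu$ and $2p$ are larger than $2\beta-2$, this proves \eqref{far}.

\medskip
\textbf{Step 3:} (\emph{Ahead of the collision: $\xi\ge2$.})

Here the gaps between the sheets are comparable to $a$. For $|x_0|\le r_0/8$ we use \eqref{defect 0}, \eqref{mass} and \eqref{far}, and we note that $\lambda^{-1-s}=\eps^{1+s}/\omega$.

Suppose first that $|x_0|^2\ge16Lt$. Then $\|\phi\|_2\le C\ell^{2\beta}$ and $-\sigma_i\pa_t\phi_i=L|x_0|^{2\beta-2}$. By \eqref{E small} we get $\cD_i\ge(L-C)|x_0|^{2\beta-2}$, with $C$ independent of $L$. Outside $Q_{r_0/8}$ the curvature of $F_t$ converges uniformly to that of $E_0$ as $t\to0$, while $V_t\le C-cL$. We fix $L$ so large that the desired inequality holds in both regions. From now on constants may depend on $L$.

Suppose next that $\omega\ge t/10$ and $|x_0|^2\le16Lt$. Then $\|\phi\|_2+t|\pa_t\phi|\le Ct^{\beta_1}$, because $w^3t^{-2p}=t^{\beta_1}$. The set in \eqref{mass} has measure $cwt^{n/2}$, lies outside $Q'$, and is within distance $C\sqrt t$ of $X$. Therefore, by \eqref{orders},
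\[
\cD_i\ge c\,w\,t^{-(1+s)/2}-Ct^{\beta_1-1}>0 .
\]
This is where the surviving sheet creates the asymmetry.

Suppose finally that $2w^{1+s}\le\omega\le t/10$. Then $\phi=d\theta$ in $B_{\lambda/8}(x_0)$, $\|\phi\|_2\le Cd$, $\eps\to0$ and
\[
\pa_td=\Big(\frac{2p}\omega+\frac{3\gamma-2}t\Big)d\le\Big(2p+\frac14\Big)\frac d\omega .
\]
Since $\sigma_i\theta_i=|\theta_i|$ and $p>\frac12$, Lemma \ref{unstable} gives
\[
\cD_i\ge\Big(\frac14-o(1)\Big)\frac d\omega-C\big(a^{-s}\eps^3+t^{\beta-1}\big).
\]
Here $d/\omega\ge\frac13w^3\omega^{-2p-1}\ge\frac13t^{\beta_1-1}$. Moreover,
\[
a^{-s}\eps^3\,\omega/d\le Ct^{3/2}\omega^{6p-3}w^{-3}\le Ct^{6p-3/2-3\gamma}\to0,
\]
because $\gamma<2p-\frac12$. Hence $\cD_i>0$.

\medskip
\textbf{Step 4:} (\emph{At the collision: $-\xi_*\le\xi\le2$.})

Suppose that the inequality fails at smooth boundary points $X_j=(x_j,y_j)$ and times $t_j\to0$. We may assume that they lie on the same sheet and that $\xi(x_j,t_j)\to\bar\xi$. We rescale space around $(x_j,0)$ by $w_j=w(t_j)$ and time around $t_j$ by $w_j^{1+s}$. By \eqref{orders} the function $\xi$ converges locally smoothly to $\bar\xi-t'$, where $t'$ is the new time. So the sheets converge locally smoothly to the moving hyperplanes given by \eqref{front}.

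If $\bar\xi>1$, the limit is $Ae+d\theta$ with $A=\xi^p$ and $d=\frac13\xi^{-2p}$. It satisfies $\pa_{t'}d=2p\,dA^{-1-s}$, so its defect is strictly positive on all three sheets by Lemma \ref{unstable}. If $\bar\xi\le1$ and $X_j$ is on the top sheet, the limit set is a half-space which moves with velocity $-f'(\bar\xi)<0$. Both cases contradict the continuity of the curvature.

There remains the case where $\bar\xi=1$ and $X_j$ is on one of the two lower sheets. Then $g_j=(u_2-u_1)(x_j,t_j)$ is positive and $g_j=o(w_j)$. After rescaling around $X_j$ by $g_j$, the sets converge to the complement of a slab of unit width, since the slopes tend to zero. Thus $-g_j^sH_{F_{t_j}}(X_j)\to c_0>0$. The velocity is $O(w_j^{-s})=o(g_j^{-s})$, and we have a contradiction again.

\medskip
\textbf{Step 5:} (\emph{Behind the collision: $\xi\le-\xi_*$.})

There is now one sheet, $u_3=w\zeta f(\xi)$ with $\zeta=|x|^4/t^2$. We compute
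\[
\pa_tu_3=-\frac{w\zeta}t\Big((2-\gamma)f+(1+s)\gamma\,\xi f'\Big)-\zeta w^{-s}f' .
\]
The bracket is at least $\frac14-3|\xi|^{-s}\ge0$. Since $f'=s|\xi|^{-1-s}$ and $t\le\ell^2\le2t$, we obtain
\begin{equation}\label{retreat}
\pa_tu_3\le-c\,\zeta\,\eps_*^{-1-s}\,w\lambda^{-1-s}.
\end{equation}

Let $F'$ be the subgraph of $\eta_0u_3$. By \eqref{mass} we have $\chi_{F_t}-\chi_{F'}\ge(\chi_{S_t}-\chi_\Pi)+\varrho''$, and $\varrho''=0$ in $Q'$. Hence \eqref{change}, Lemma \ref{odd}, \eqref{far} and \eqref{orders} yield
\[
-H_{F_t}(X)\ge-H_{F'}(X)-Cw(1+\eps^{2-s}\lambda^{-1-s})-Ct^{\beta-1}=-H_{F'}(X)-o(w\lambda^{-1-s}).
\]
As $\|u_3\|_2\le Cw$, we have $|H_{F'}(X)|\le Cw\lambda^{-1-s}$. So for every fixed $c'>0$, \eqref{retreat} proves the inequality for $|x_0|\ge c'\sqrt t$ and small $t$.

Let now $x_0=\sqrt t\,\bar x$ with $|\bar x|\le\frac12$. As $t\to0$, the function $w^{-1}(\eta_0u_3)(\sqrt t\,x)$ converges in $C^2$, uniformly in $\bar x$, to
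\[
g_{\bar x}(x)=\tfrac12|x|^4\,\eta\Big(\frac{\sqrt{1+|\bar x|^2}}{1-|\bar x|^2}\,(x-\bar x)\Big).
\]
Since $w/\sqrt t\to0$, it follows that
\[
-w^{-1}t^{(1+s)/2}H_{F'}(X)\to\bar c\ \mathrm{p.v.}\!\int\frac{g_{\bar x}(\bar x+z)-g_{\bar x}(\bar x)}{|z|^{n+1+s}}\,dz .
\]
The limit is continuous in $\bar x$ and positive at $\bar x=0$. Thus there is $c'>0$ such that $-H_{F_t}(X)>0\ge\pa_tu_3$ for $|x_0|\le c'\sqrt t$ and small $t$.

\medskip
\textbf{Step 6:} (\emph{Conclusion.})

We apply Lemma \ref{barrier} to $U$ and $\overline{E_t}$, and to $-U$ and $E_t^c$, for $t<0$. By continuity, $U(\cdot,0)\ge0$ on $\overline{E_0}$ and $U(\cdot,0)\le0$ on $\overline{E_0^c}$. As $t_1\to0$, the set $F_{t_1}$ lies in arbitrarily small neighborhoods of $\overline{E_0}$, so $U(\cdot,t_1)\ge-o(1)$ on $F_{t_1}$. By Steps 3 to 5 we may use Lemma \ref{barrier} on $[t_1,t]$ and let $t_1\to0$. This gives $U(\cdot,t)\ge0$ on $F_t$ for small $t>0$. In particular, in $Q$,
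\[
U(x,y,t)\ge0\qquad\text{if }\ t/4\le|x|^2\le t/2\ \text{ and }\ y\le w/32 .
\]

The set $\tilde E_0=\{(x,y):(x,-y)\notin\overline{E_0}\}$ also has the properties (i)--(iii). Indeed, its sheets are $-u_3,-u_2,-u_1$, its density is $-\varrho_0(x,-y)$, and the kernels $\pa^\alpha K$ are even in $y$. The same argument, applied to $\tilde E_0$ and to the solution $-U(x,-y,t)$, shows that in $Q$
\[
U(x,y,t)\le0\qquad\text{if }\ t/4\le|x|^2\le t/2\ \text{ and }\ y\ge-w/32 .
\]
The two inequalities prove the theorem.
\end{proof}

\appendix
\section{}

We prove Theorem \ref{smoothing} by localizing the Schauder argument of \cite{JL}. We use the following result of Mikulevi\v{c}ius-Pragarauskas \cite{MP}.

\begin{theorem}\label{schauder}
Let $\nu\in(0,1)$ with $\nu+s\ne1$, and let
\[
\cL g(x)=\int_{\R^n}\big(g(x+z)-g(x)-\nabla g(x)\cdot z\big)\frac{m(x,z,t)}{|z|^{n+1+s}}\,dz,
\]
where $m$ is measurable, lies between two positive constants, and is bounded in $C^\nu$ as a function of $x$, uniformly in $(z,t)$. If $f\in L^\infty(0,T;C^\nu(\R^n))$ and $T\le1$, then the problem $\pa_tg=\cL g+f$, $g(\cdot,0)=0$, has a unique solution in $L^\infty(0,T;C^{1+s+\nu}(\R^n))$, and
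\[
\sup_t\|g(\cdot,t)\|_{C^{1+s+\nu}}\le C\sup_t\|f(\cdot,t)\|_{C^\nu}.
\]
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{smoothing}}]
Suppose that $u$ is bounded in $C^{1+\nu}(B_r)$ on some time interval, where $1<r\le2$ and $\nu>0$ is now arbitrary. After decreasing $\nu$ slightly, we may assume that $\nu$ and $\nu+s$ are not integers. We show that $u$ is bounded in $C^{1+s+\nu}$ on any smaller ball.

Let $v=\chi u$, where $\chi\in C_c^\infty(B_r)$ is a cut-off function equal to $1$ on a slightly smaller ball $B_{r'}$. We compare $E_t$ with the subgraph of $v$ by \eqref{change}, and subtract the odd function $G(\nabla v(x)\cdot z/|z|)$ in the formula for the curvature of a graph. With $J=\sqrt{1+|\nabla v|^2}$ we obtain in $B_{r'}$
\[
\pa_tv=\cL v+f,\qquad m=J(x)\int_0^1G'\Big(\frac{\varsigma\,(v(x+z)-v(x))+(1-\varsigma)\nabla v(x)\cdot z}{|z|}\Big)d\varsigma .
\]
Here $f=J\,\Phi(x,v,t)$, and $\Phi(\cdot,t)$ is the potential of a bounded density which vanishes in $B_{r'}\times(-2,2)$. The function $m$ lies between two positive constants and is bounded in $C^\nu(\R^n)$, uniformly in $(z,t)$. The function $f$ is bounded in $C^\nu_{loc}(B_{r'})$.

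Let $\psi(x,t)$ be a smooth cut-off function supported over $B_{r'}$. Then
\[
(\pa_t-\cL)(\psi v)=\psi f+v\,(\pa_t-\cL)\psi-\int\big(\psi(x+z)-\psi(x)\big)\big(v(x+z)-v(x)\big)\frac{m\,dz}{|z|^{n+1+s}} .
\]
The right-hand side is bounded in $C^\nu(\R^n)$, because $\|v(\cdot+z)-v\|_{C^\nu}\le C\min\{1,|z|\}$. We differentiate this equation $j=\lfloor\nu\rfloor$ times in $x$. When a derivative falls on $m$, the resulting operator acts on a function bounded in $C^{2+\nu-j}$, so this term is bounded in $C^{\nu-j}$.

Now we either choose $\psi$ to vanish at the initial time of the interval, or we subtract the initial value, which we need in $C^{2+\nu}$. The maximum principle identifies the resulting function with the solution in Theorem \ref{schauder}, applied with the exponent $\nu-j$. Hence $\psi v$ is bounded in $C^{1+s+\nu}$.

Finitely many such steps bound $u$ in $C^{k+2}$ near $\overline B_1$, and they use at most $k+4$ derivatives of $u(\cdot,0)$. The bound for $\pa_tu$ then follows from the equation.
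\end{proof}

\end{document}
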